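\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\allowdisplaybreaks
\title{Global Solutions below the Energy Space for Nonhomogeneous Boundary Value Problems of Defocusing Schr\"odinger Equations in a Half Plane\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 35Q55.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the defocusing Schr\"odinger equation with nonlinearity $|u|^{p-2}u$, $p$ an even integer, in a half plane with nonhomogeneous Dirichlet data. For $p\ge6$ we prove global well-posedness in $H^s$ for every $s<2$ above the scaling exponent $(p-4)/(p-2)$. For $p=4$ the range is $1/4<s<2$. The boundary data belong to the trace space $\HH^s$ of the local theory and have $\theta$ time derivatives in $L^2$, where $\theta$ may be taken less than one. For $p=4$ and $1\le s<2$, membership in $\HH^s$ alone suffices. Earlier large-data results for these powers required $s\ge1$ and boundary data in $H^1$. The proof truncates the solution in the frequencies tangent to the boundary and combines a momentum identity for the Neumann trace with an estimate of the energy that a fast free wave can overtake.
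\end{abstract}

\section{Introduction}

This paper is about the continuation for all time of solutions of the initial-boundary-value problem (IBVP)
\begin{equation}\label{1.1}
\left\{\begin{array}{l}
iu_t+u_{xx}+u_{yy}+\lambda|u|^{p-2}u=0,\qquad (x,y)\in\Omega:=\R\times\R^+,\quad t>0,\\
u(x,y,0)=\varphi(x,y),\qquad u(x,0,t)=h(x,t).
\end{array}\right.
\end{equation}
The scaling exponent is $s_c=(p-4)/(p-2)$. When $h\ne0$, neither mass nor energy is conserved, and the rate of change of each contains the unknown trace $u_y(x,0,t)$.

On a half line, the low-regularity local theory is due to Holmer \cite{Ho} and Bona, Sun and Zhang \cite{BSZ}. Global finite-energy solutions for smooth boundary data in general domains were constructed by Strauss and Bu \cite{SB}. For the half plane, Ran, Sun and Zhang \cite{RSZ} identified the space $\HH^s$ of traces of free $H^s$ waves. It consists of the $h\in L^2(\R^2)$ for which
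$$
\|h\|_{\HH^s}=\big\|(1+|\tau|+\xi^2)^{s/2}\,|\tau+\xi^2|^{1/4}\,\widehat h(\xi,\tau)\big\|_{L^2}<\infty,
$$
and it contains $\mathcal W^s=H^{(2s+1)/4}_tL^2_x\cap L^2_tH^{s+1/2}_x$. Their main theorem gives local well-posedness in $H^s(\Omega)\times\HH^s$ for $s>s_c$. They obtained global solutions for $s=1$ and $h\in H^1_tL^2_x\cap L^2_tH^{3/2}_x$, when $\lambda<0$ or $p\le10/3$. Audiard \cite{Au} proved global existence for small data in $H^1\times\HH^1$. The strongest large-data results we know are those of Fan, Li and Liu \cite{FLL}. In the half plane, with $\lambda<0$, they give global solutions for $2\le s<5/2$ with $h\in\HH^s$, for $1\le s<2$ with $h\in\HH^s\cap H^1$, and for $s<1$ only when $p\le3$.

Much more is known for the defocusing Cauchy problem. After the Fourier truncation method of Bourgain \cite{Bo} and the $I$-method of Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}, Dodson settled the cubic equation in $L^2(\R^2)$ \cite{D1} (see also \cite{Wa}) and reached every $s>s_c$ for radial data and algebraic nonlinearities \cite{D2}. Su and Zhao \cite{SZ} removed the symmetry assumption for the cubic equation in $\R^3$, and the problem in $\R^2$ at almost critical regularity is treated in \cite{AC}. For $h=0$, (\ref{1.1}) is the Cauchy problem with odd data, and we claim no novelty in that case. Our aim is to reach this range of $s$ with large nonzero boundary data.

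From now on $\lambda<0$ and $p=2k+2$ with $k$ a positive integer, so that $s_c=1-1/k$. Solutions and compatible data are defined in Section 2.

\begin{defn}
Let $\mathcal G$ be a space of boundary data. The IBVP (\ref{1.1}) is globally well-posed in $H^s(\Omega)\times\mathcal G$ if, for all $T>0$ and all compatible $(\varphi,h)\in H^s(\Omega)\times\mathcal G$, it has a unique solution
$$
u\in C([0,T];H^s(\Omega))\cap L^{3k}(0,T;L^{6k}(\Omega)),
$$
and the solution map is Lipschitz on bounded sets of data.
\end{defn}

The solution on $[0,T]$ depends only on $h|_{(0,T)}$, so the assumptions on $h$ below are local in time. Our main result is the following.

\begin{thm}\label{main}
Let $\lambda<0$. The IBVP (\ref{1.1}) is globally well-posed in $H^s(\Omega)\times(\HH^s\cap H^\theta_tL^2_x)$ in each of the following cases.
\begin{itemize}
\item[(i)] $p\ge6$ is even, $\ \dfrac{p-4}{p-2}<s<2$, and $\ \theta>1-\dfrac4{3(p-2)}$.
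\item[(ii)] $p=4$, $\ 1/4<s<2$, and $\ \theta>1/2$.
\end{itemize}
\end{thm}

Part (i) makes the local theorem of \cite{RSZ} global in its whole subcritical range below $s=2$. The value $\theta=1$ is always allowed, so for even $p$ the theorem contains the defocusing global results of \cite{RSZ,FLL} with $s<2$.

The extra time regularity is often automatic. Every $h\in\mathcal W^s$ is allowed if $s>1/2$ for $p=4$, and if $s>\frac32-\frac8{3(p-2)}$ for $p\ge6$. Next, an element of $\HH^s$ may be assumed to have compact support in $t$ \cite[Section 2.3]{Au}. Then $\|\widehat h(\xi,\cdot)\|_\infty\lesssim\|\widehat h(\xi,\cdot)\|_2$, so the vanishing of the weight at $\tau=-\xi^2$ is harmless and $h\in H^{s/2}_tL^2_x$. Hence every $h\in\HH^s$ is allowed if $s>2-\frac8{3(p-2)}$ for $p\ge6$, and if $s>1$ for $p=4$. For the cubic equation we also reach the energy space itself.

\begin{thm}\label{cubic}
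Let $\lambda<0$, $p=4$ and $1\le s<2$. Then (\ref{1.1}) is globally well-posed in $H^s(\Omega)\times\HH^s$.
\end{thm}

One would like to have global well-posedness in $H^s\times\HH^s$ whenever the defocusing problem is locally well-posed, and we fall short of that. We do not remove the condition on $\theta$ in general. We do not treat $s=s_c$, the range $0<s\le1/4$ for $p=4$, or powers that are not even integers. Nothing is claimed for $\lambda>0$.

The proof of Theorem \ref{main} belongs to the same circle of ideas as \cite{CKSTT,D2,SZ,AC}: a truncated energy is controlled through a long-time Strichartz estimate, proved by induction on frequency. The bilinear bound needed for this comes from an interaction functional, in the tradition of \cite{PV,CGT,IT}, which here pairs the mass of a fast free wave with the truncated energy. The boundary causes two difficulties. First, the odd extension of the nonlinearity jumps at $y=0$, so spatial truncation creates high frequencies. We truncate in $(x,t)$ instead, which commutes with the boundary condition. Second, the boundary supplies mass and energy at a rate set by the Neumann trace. We bound that trace by a truncated form of the momentum identity used in \cite{SB,BSZ,RSZ}. The resulting growth of the mass is the reason for the exponent $1/4$ in (ii).

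Section 2 turns (\ref{1.1}) into an integral equation, and Section 3 estimates the operators in it. Section 4 contains the local theory in the norms that we need. Both theorems are proved in Section 5.

\section{Formulation of the problem}

After multiplying $u$ by a constant we may take $\lambda=-1$. Put $f(u)=|u|^{2k}u$. We write $\|\cdot\|_a$ for the norm of $L^a(\Omega)$ and $L^q_JL^r$ for $L^q(J;L^r(\Omega))$, omitting $J$ when $J=\R$. The variables dual to $t,x,y$ are $\tau,\xi,\eta$, and $\zeta=(\xi,\eta)$. The group $e^{it\Delta}$ acts on functions on $\R^2$. A pair $(q,r)$ is admissible if $1/q+1/r=1/2$ and $2\le r<\infty$.

The boundary integral operator of \cite{RSZ} is given by
$$
\widehat{W_bh}(\xi,y,\tau)=e^{-\nu y}\,\widehat h(\xi,\tau),\qquad
\nu=\begin{cases}\sqrt{\tau+\xi^2},&\tau+\xi^2\ge0,\\ -i\sqrt{|\tau+\xi^2|},&\tau+\xi^2<0.\end{cases}
$$
The part of $W_bh$ with $\tau+\xi^2<0$ is the restriction to $\Omega$ of a free wave $e^{it\Delta}\phi$ with $\|\phi\|_{L^2}\lesssim\|h\|_{\HH^0}$. We use one estimate from \cite[Proposition 3.2]{RSZ} (see also \cite{Au}), along with the usual Strichartz estimate: for admissible $(q,r)$,
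\begin{equation}\label{2.1}
\|W_bh\|_{L^qL^r}\le C\sqrt r\,\|h\|_{\HH^0},\qquad \|e^{it\Delta}\phi\|_{L^qL^r}\le C\sqrt r\,\|\phi\|_{L^2}.
\end{equation}
The dependence on $r$ matters only for Theorem \ref{cubic}. Both estimates are proved by the $TT^*$ argument from an $L^{r'}\to L^r$ bound $C|t|^{-2/q}$, where $C$ does not depend on $r$. The Hardy--Littlewood--Sobolev constant for this kernel is $O(r)$ \cite[Theorem 4.3]{LL}, which gives the factor $\sqrt r$.

Let $\psi$ be the odd extension of $\varphi-(W_bh)|_{t=0}$. The data are \emph{compatible} if $\psi\in H^s(\R^2)$. This is automatic for $s<1/2$, and for $1/2<s<2$ it means $\varphi(x,0)=h(x,0)$. For $s=1/2$ it is an integral condition of Lions--Magenes type, and $\|\psi\|_{H^{1/2}}$ is counted in the size of the data. The linear problem is solved on $\R\times\Omega$ by
$$
w=W_bh+e^{it\Delta}\psi ,
$$
and $w|_{[0,T]}$ depends only on $\varphi$ and $h|_{(0,T)}$ \cite{Au}. For $F\in L^1L^2$ with odd extension $\widetilde F$, set
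$$
\Phi F(t)=-i\int_{-\infty}^te^{i(t-t')\Delta}\widetilde F(t')\,dt'.
$$
A \emph{solution} of (\ref{1.1}) on $[0,b]$ is a function $u\in C([0,b];L^2)\cap L^{3k}_{[0,b]}L^{6k}$ satisfying
\begin{equation}\label{2.2}
u=w+\Phi\big(1_{[0,b]}f(u)\big)
\end{equation}
there. Such a $u$ lies in $L^3_{[0,b]}L^6$, so $f(u)\in L^1_{[0,b]}L^2$ by H\"older's inequality. The right side of (\ref{2.2}) is defined for all $t\in\R$. We denote this extension of $u$ by $u^{(b)}$.

\section{Estimates of the solution operators}

Frequencies $L,M,N\ge1$ are dyadic. The \emph{spectrum} of a function on $\R\times\Omega$ is the support of its Fourier transform in $(x,t)$, and a \emph{translate} is a translate in $(x,t)$. Let $\Sigma_N=\{|\tau|\le N^2,\ |\xi|\le N\}$. Fix an even $m\in C_c^\infty(-2,2)$ equal to one on $[-1,1]$. Let $P_N$ be the multiplier with symbol $m(\tau/N^2)m(\xi/N)$, and put
$$
Q_N=1-P_N,\quad z_{\le N}=P_Nz,\quad z_{>N}=Q_Nz,\quad z_N=z_{\le N}-z_{\le N/2},\quad z_1=z_{\le1}.
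$$
Both $P_Nz$ and $Q_Nz$ are averages of translates of $z$ against measures of bounded mass. The spectrum of $z_{\le N}$ lies in $\Sigma_{2N}$. Fix a dyadic $C_0\ge8(k+1)$. A product of $2k+1$ functions with spectrum in $\Sigma_{2N}$ and one with spectrum in $\Sigma_N$ has spectrum in $\Sigma_{C_0N/2}$.

\begin{lemma}\label{edge}
If $G$ has spectrum in $\Sigma_N$ and $J$ is a bounded interval, then
$$
\|Q_N(1_JG)\|_{L^1L^2}\lesssim N^{-2}\sup_t\,\langle N^2\dist(t,J)\rangle^{-1}\|G(t)\|_2 .
$$
\end{lemma}
\begin{proof}
Let $\kappa$ be the kernel of $m(\tau/N^2)$. Since $G=\kappa*G$,
$$
Q_N(1_JG)(t)=\int\kappa(a)\big(1_J(t)-1_J(t-a)\big)G(t-a)\,da.
$$
The integrand vanishes unless $t-a$ is within $|a|$ of $\partial J$, and $\int|\kappa(a)||a|\langle N^2a\rangle\,da\lesssim N^{-2}$.
\end{proof}

Fix an admissible pair $(q,r)$ with $r\ge6$, to be specified in Section 5. Put $S=L^\infty L^2\cap L^qL^r$, which embeds in $L^3L^6\cap L^4L^4$, and $Y_J=L^{3k}_JL^{6k}$. Define
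$$
\|z\|_{\X^s}^2=\sum_NN^{2s}\big(\|z_N\|_S+N^{-1}\|\nabla z_N\|_{L^\infty L^2}\big)^2,\qquad
\|F\|_{\NN^s}^2=\sum_NN^{2s}\|F_N\|_{L^1L^2}^2 .
$$
The inequalities of H\"older and Gagliardo--Nirenberg give
\begin{gather}
\|z^0\cdots z^{2k}\|_{L^1_JL^2}\le\|z^0\|_{L^3_JL^6}\prod_{j\ge1}\|z^j\|_{Y_J},\qquad
\|z\|_{Y_J}^k\lesssim\|z\|_{L^3_JL^6}\|\nabla z\|_{L^\infty L^2}^{k-1},\label{3.1}\\
\|z\|_a\lesssim\|z\|_2^{2/a}\|\nabla z\|_2^{1-2/a},\qquad 2\le a<\infty.\label{3.2}
\end{gather}
If $z$ has $x$-frequencies $O(N)$, then $\|z\|_\infty^2\lesssim N\|z\|_2\|z_y\|_2$. Dyadic summation therefore gives
\begin{equation}\label{3.3}
\|z_{\le N}\|_\infty\lesssim\log(2N)\|z_{\le N}\|_{H^1},\qquad
\|z_{\le N}\|_{L^\infty L^a}\lesssim\log(2N)N^{(1-2/a-\sigma)_+}\|z\|_{\X^\sigma}
\end{equation}
for $2\le a\le\infty$.

\begin{prop}\label{lin}
For $0<s<2$,
$$
\|w\|_{\X^s}+\|w\|_{L^\infty H^s}\lesssim\|\psi\|_{H^s}+\|h\|_{\HH^s},\qquad
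\|\Phi F\|_{\X^s}+\|\Phi F\|_{L^\infty H^s}\lesssim\|F\|_{\NN^s}.
$$
The dyadic pieces of $w$ and $\Phi F$ are smooth in $t$ with values in $H^2(\Omega)$, and their series converge in $C_b(\R;H^s(\Omega))$.
\end{prop}
\begin{proof}
The operators $W_b$ and $\Phi$ commute with $P_N$. A spatial derivative of $w_N$ multiplies $\widehat h$ and $\widehat\psi$ by symbols of size $O(N)$, so (\ref{2.1}) bounds $\|w_N\|_S+N^{-2}\|w_N\|_{L^\infty H^2}$. For $V=\Phi F_N$ we have $\|V\|_S\lesssim\|F_N\|_{L^1L^2}$. Moreover $V$ is odd and $\Delta V=F_N-iV_t$, so Bernstein's inequality in $t$ gives $\|V\|_{L^\infty H^2}\lesssim N^2\|F_N\|_{L^1L^2}$. Finally, real interpolation gives $\|\sum z_N\|_{H^s}^2\lesssim\sum N^{2s}(\|z_N\|_2+N^{-2}\|z_N\|_{H^2})^2$.
\end{proof}

The next proposition turns a weighted estimate for free waves into one for the boundary value problem. Given a weight $B\ge0$ on $\R\times\Omega$ and $d>0$, let
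$$
[z]_d=\sup\|B'z\|_{L^2_JL^2},
$$
the supremum being over all translates $B'$ of $B$ and all intervals with $|J|\le d$. The operators $P_N,Q_N$ are uniformly bounded for this seminorm. For a function $u$ and $\delta>0$, put
$$
\M(N,d)=\sup_{|J|\le d}\|u_{>N}\|_{L^q_JL^r}+\frac{[u_{>N}]_d}{\delta}+\frac{[\partial_y(u_{\le C_0N}-u_{\le N})]_d}{\delta N}.
$$

\begin{prop}\label{weighted}
Assume that $\|w\|_{\X^{s_1}}\lesssim1$ and $\|h_N\|_{L^2}\lesssim N^{-s_1-1/2}$ for all $N$, where $s_1>0$. Let $M^{-2}\lesssim d\le T$ and $\|B\|_{L^\infty}\lesssim\delta M$, and suppose that
\begin{equation}\label{3.4}
\|Be^{it\Delta}\phi\|_{L^2_JL^2}\lesssim\delta\|\phi\|_{L^2}\quad\text{if } |J|\le d \text{ and } \operatorname{supp}\widehat\phi\subset\{|\zeta|\ge M/2\}.
\end{equation}
Let $u=w+\Phi F$, where $Q_MF=Q_MG$ and $G=BG_1+G_2\in L^1L^2$. Then
\begin{equation}\label{3.5}
\M(M,d)\lesssim\|u_{>M}\|_{L^\infty L^2}+M^{-s_1}+\Gamma,
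\end{equation}
where $\Gamma=\sup_{|J|\le d}\big(\delta M^{4/r}\|G_1\|_{L^2_JL^2}+\|G_2\|_{L^1_JL^2}\big)$. If $d=T$ and $G_1$ vanishes for $t\notin[0,T]$, then also
\begin{equation}\label{3.6}
\|u_{>M}\|_S\lesssim M^{-s_1}+\Gamma+\|G_2\|_{L^1L^2}.
\end{equation}
The constants may depend on $T$.
\end{prop}
\begin{proof}
Note that (\ref{3.4}) holds for all translates of $B$, and that $u_{\le C_0M}-u_{\le M}=P_{C_0M}u_{>M}$.

We begin with $w_{>M}=\sum_{N>M}w_N$, whose norm in $S$ is $O(M^{-s_1})$. The contributions to $w_N$ of $\psi$ and of the region $\tau+\xi^2<0$ are free waves of norm $O(N^{-s_1})$ with $|\zeta|\ge M$, so (\ref{3.4}) applies to them. The remaining part, extended evenly in $y$, has Fourier transform $2\nu(\nu^2+\eta^2)^{-1}\widehat{h_N}$ with $0<\nu\lesssim N$. Slicing by $\ell=\tau+|\zeta|^2=\nu^2+\eta^2$, we write it as $\int_0^\infty e^{i\ell t}e^{it\Delta}\phi_\ell\,d\ell$. Let $a(\ell)=\ell^{3/4}N^{1/2}+\ell^{5/4}N^{-1/2}\ge\ell$. Integrating first in $\eta$ gives
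$$
\int a(\ell)\|\phi_\ell\|_{L^2}^2\,d\ell\lesssim N\|h_N\|_{L^2}^2\lesssim N^{-2s_1},\qquad\text{while}\quad\int\frac{d\ell}{a(\ell)}\lesssim1 .
$$
Thus $\int\|\phi_\ell\|_{L^2}d\ell\lesssim N^{-s_1}$, and (\ref{3.4}) handles the frequencies $|\zeta|\ge M/2$. Where $|\zeta|<M/2$ we have $|\tau|\ge M^2$ and so $\ell\gtrsim M^2$. That portion is $O(M^{-1}N^{-s_1})$ in $L^2L^2$, and we use $B\lesssim\delta M$. Hence $[w_{>M}]_d\lesssim\delta M^{-s_1}$. The same argument applies to $M^{-1}\partial_yP_{C_0M}w_{>M}$, since this only multiplies the data by bounded symbols.

Next let $v=\Phi F$, an odd function of $y$, so that $v_{>M}=Q_M\Phi G$. Let $\Pi$ be a multiplier in $\zeta$ with a bounded symbol that vanishes for $|\zeta|<M/2$. Interpolating (\ref{3.4}) with the $L^\infty_JL^2$ bound gives
$$
\|B'e^{it\Delta}\Pi\phi\|_{L^q_JL^2}\lesssim\delta M^{2/r}\|\phi\|_{L^2}
$$
for each translate $B'$. On $J=[t_0,t_1]$, write Duhamel's formula for $\Pi v_{>M}$ from time $t_0$. Its source $\Pi\,Q_M\widetilde G$ is an average of translates of $\Pi\widetilde G$. For the part with $BG_1$ we use the last estimate, its dual, (\ref{2.1}) and the Christ--Kiselev lemma \cite{CK}, which applies because $q'<2<q$. For the other terms we use (\ref{3.4}), (\ref{2.1}) and Minkowski's inequality. With H\"older's inequality in time, this yields
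$$
\|\Pi v_{>M}\|_{L^q_JL^r}+\delta^{-1}\|B'\,\Pi v_{>M}\|_{L^2_JL^2}\lesssim\|v_{>M}(t_0)\|_2+\Gamma .
$$
This also covers the derivative term in $\M$ for $M/2\le|\zeta|\le4C_0M$.

For $|\zeta|<M/2$, the operator $Q_M\Phi$ acts at fixed $\zeta$ by convolution in time with $-i(1_{t>0}e^{-it|\zeta|^2})_{>M}$. As in Lemma \ref{edge}, this kernel is $O(\langle M^2t\rangle^{-10})$. By Young's inequality, the corresponding part of $v_{>M}$ is $O(\Gamma/M)$ in $L^2_JL^2$ and $O(\Gamma)$ in $L^\infty L^2$. Interpolation and Bernstein's inequality bound it by $\Gamma$ in $L^q_JL^r$, and $B\lesssim\delta M$ gives the weighted bounds. For $|\zeta|>4C_0M$, the symbol of $P_{C_0M}$ is supported where $|\tau|\le|\zeta|^2/8$. So $M^{-1}\partial_yP_{C_0M}\Phi$ also has a time kernel $O(\langle M^2t\rangle^{-10})$, and is treated in the same way. This proves (\ref{3.5}).

For (\ref{3.6}), estimate $\Phi G_2$ by (\ref{2.1}). The function $\Pi\Phi(BG_1)$ vanishes for $t\le0$ and is free for $t\ge T$, so the preceding argument bounds it in $S$ with no initial term. For $|\zeta|<M/2$, apply Young's inequality on all of $\R$.
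\end{proof}

\section{Local well-posedness}

Local well-posedness in $H^s$ is known \cite{RSZ,Au,FLL}. We give a short proof because we need a continuation criterion in $\X^\sigma$.

\begin{lemma}\label{multi}
Let $s_c<\sigma\le s\le1$, or $\sigma=1<s<2$. There is $\vartheta>0$ such that, for $|J|\le1$,
$$
\|1_Jz^0\cdots z^{2k}\|_{\NN^s}\lesssim|J|^\vartheta\sum_j\|z^j\|_{\X^s}\prod_{i\ne j}\|z^i\|_{\X^\sigma}.
$$
\end{lemma}
\begin{proof}
By (\ref{3.1}) and (\ref{3.2}), $\|z_N\|_{Y_J}\lesssim\min(N^{s_c-\sigma},|J|^{1/(3k)}N)\|z\|_{\X^\sigma}$. Hence $z$ and all $z_{\le N}$ are $O(|J|^\vartheta\|z\|_{\X^\sigma})$ in $Y_J$. With (\ref{3.1}), this settles the output frequencies $M<C_0$.

For $M\ge C_0$ put $N=M/C_0$. The product is $\prod z^j_{\le N}$ plus $2k+1$ terms, each with a factor $z^j_{>N}$. For those terms use (\ref{3.1}) and $\sum_NN^{2s}\|z_{>N}\|_S^2\lesssim\|z\|_{\X^s}^2$. By Lemma \ref{edge} and the trivial bound,
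$$
\Big\|Q_{M/2}\Big(1_J\prod z^j_{\le N}\Big)\Big\|_{L^1L^2}\lesssim\min(|J|,M^{-2})\Big\|\prod z^j_{\le N}\Big\|_{L^\infty L^2}.
$$
Let $s'=\min(s,1)$. Apply (\ref{3.3}) with $a=2/(1-s')$ to $z^0$ and with $a=4k/s'$ to the other factors. The last norm is then at most $(\log M)^{2k+1}M^{(2k(1-\sigma)-s')_+}$ times the required product of norms. Since $s+(2k(1-\sigma)-s')_+<2$, the sum over $M$ converges and gains a power of $|J|$.
\end{proof}

\begin{prop}\label{local}
Let $s_c<s<2$ and let $(\varphi,h)\in H^s(\Omega)\times\HH^s$ be compatible. There is a unique maximal solution on an interval $[0,T^*)$, and $u^{(b)}\in\X^s\cap C_b(\R;H^s)$ for $b<T^*$. Suppose that, for some $\sigma$ with $s_c<\sigma\le\min(s,1)$,
\begin{equation}\label{4.1}
\sup_{b<\min(T,T^*)}\|u^{(b)}\|_{\X^\sigma}\le C_*.
\end{equation}
Then $T^*>T$. On bounded sets of data satisfying (\ref{4.1}), the solution map into $C([0,T];H^s)\cap Y_{[0,T]}$ is Lipschitz.
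\end{prop}
\begin{proof}
Given $u^{(b)}$, with $u^{(0)}=w$, we solve $u=u^{(b)}+\Phi(1_{[b,b+d]}f(u))$. Let $(\sigma,s)$ be as in Lemma \ref{multi}. By that lemma and Proposition \ref{lin}, the right side is a contraction on a ball of $\X^\sigma$, with $d$ depending only on $\|u^{(b)}\|_{\X^\sigma}$. For such $d$, decreased by a fixed factor if necessary, the iterates are bounded by $2\|u^{(b)}\|_{\X^s}$ in $\X^s$. The fixed point is $u^{(b+d)}$. Uniqueness follows from (\ref{2.1}) and (\ref{3.1}), which give
$$
\|u-u'\|_{L^3_JL^6}\lesssim(\|u\|_{Y_J}+\|u'\|_{Y_J})^{2k}\|u-u'\|_{L^3_JL^6}
$$
for two solutions that agree up to the left endpoint of $J$.

Under (\ref{4.1}), a bounded number of steps passes $T$ and bounds the $\X^s$ norm. If $s>1$, use first the pair $(\sigma,1)$ and then $(1,s)$. The Lipschitz bound follows from Lemma \ref{multi} applied to differences.
\end{proof}

\section{Global well-posedness}

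We first record the energy and momentum identities with a source term. For $\mu>0$ put
$$
D=\partial_t-i\mu^2,\qquad e(U)=|\nabla U|^2+\tfrac2p|U|^p+\mu^2|U|^2 .
$$
Double integrals are over $J\times\Omega$, or over $J\times\R$ when marked $y=0$.

\begin{lemma}\label{ident}
Let $U\in C^1(J;H^2(\Omega))$ solve $iU_t+\Delta U=f(U)+R$, and let $H=U|_{y=0}$, $g=U_y|_{y=0}$. If $\chi$ is real and bounded, with bounded first derivatives, then
\begin{align}
\Big[\int_\Omega\chi e(U)\Big]_{\partial J}&=\iint\Big(\chi_te(U)-2\nabla\chi\cdot\re(\nabla\overline U\,DU)-2\chi\re(\overline R\,DU)\Big)\nonumber\\
&\quad-2\iint_{y=0}\chi\re(\overline g\,DH),\label{5.1}\\
\iint_{y=0}|g|^2&=\Big[\re\int_\Omega iU\overline U_y\Big]_{\partial J}-2\re\iint R\,\overline U_y\nonumber\\
&\quad+\iint_{y=0}\Big(\re(iH\overline H_t)+|H_x|^2+\tfrac2p|H|^p\Big).\label{5.2}
\end{align}
\end{lemma}
\begin{proof}
The equation reads $iDU=-\Delta U+f(U)+\mu^2U+R$. Hence
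$$
\partial_te(U)=2\operatorname{div}\re(\nabla\overline U\,DU)-2\re(\overline R\,DU),
$$
which gives (\ref{5.1}). For (\ref{5.2}), multiply the equation by $2\overline U_y$, take real parts, and use $2\re(iU_t\overline U_y)=\partial_t\re(iU\overline U_y)-\partial_y\re(iU\overline U_t)$.
\end{proof}

Assume now the hypotheses of Theorem \ref{main}. With $\gamma=\min(1/k,3/4)$ they read $s>1-\gamma$ and $\theta>1-2\gamma/3$. We may suppose that $\theta\le1$ and $T\ge1$. Choose $s_1$ with $1-\gamma<s_1<\min(s,2\theta-\frac12,1)$. At every frequency, one of $\langle\tau\rangle$ and $|\tau+\xi^2|$ is comparable to $1+|\tau|+\xi^2$. Therefore
\begin{equation}\label{5.3}
\|h_N\|_{L^2}\lesssim N^{-s_1-1/2},\qquad\|\partial_th_{\le N}\|_{L^2}\lesssim N^{2-2\theta}.
\end{equation}
Write
$$
A=L^\beta,\qquad\mu=L^\alpha,\qquad\delta=L^{-\varepsilon}.
$$
Choose $\beta<\gamma$ close to $\gamma$, then $\alpha<2\beta/3$ close to $2\beta/3$, and then $\varepsilon>0$ small. For all large $L$ we then have
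\begin{equation}\label{5.4}
\begin{gathered}
(A\log L)^k\le\delta^2L,\qquad A^2/\mu\le\delta^2L,\qquad L^{1-s_1}\le\delta^2A,\\
\mu^{3/2}\le\delta^2A,\qquad L^{2-2\theta}\le\delta^2A\mu^{1/2}.
\end{gathered}
\end{equation}
Take $r=\max(6,8/\varepsilon)$, so that $L^{4/r}\le\delta^{-1/2}$. By (\ref{3.3}) and (\ref{5.4}), every $z\in\X^{s_1}$ satisfies
\begin{equation}\label{5.5}
\sup_t\int_\Omega e(z_{\le L})\le C_z\delta A^2,\qquad\|z_{>L}\|_S\le C_z\delta A/L,
\end{equation}
where $C_z$ depends only on $\|z\|_{\X^{s_1}}$.

\begin{prop}\label{apriori}
There is $L_0$, depending only on $T,k,s,\theta$ and the size of the data, with the following property. If $b<\min(T,T^*)$, $I=[0,b]$ and $u=u^{(b)}$, then for all $L\ge L_0$,
\begin{equation}\label{5.6}
\begin{gathered}
\sup_{t\in\R}\big(\|\nabla u_{\le L}\|_2+L^\alpha\|u_{\le L}\|_2\big)\le L^\beta,\qquad
\sup_{t\in I}\|u_{\le L}\|_p^p\le L^{2\beta},\\
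\|u_{>L}\|_S\le L^{\beta-1}.
\end{gathered}
\end{equation}
\end{prop}

For fixed $b$, (\ref{5.5}) gives (\ref{5.6}) for all sufficiently large $L$. We argue by downward induction. \emph{Until the proposition is proved, we fix a large $L$ and assume (\ref{5.6}) at all frequencies $2L,4L,\dots$.}

Lemma \ref{flux} below provides a dyadic constant $K$ that depends only on $k$. Put $C_1=4KC_0$, $n=\lceil6/\varepsilon\rceil$ and $c_*=C_1^{-n-1}$. We work with frequencies in $[c_*L,2L]$. Implicit constants may depend on $c_*$, $T$ and the size of the data, but not on $L$ or $b$. Write $F=1_If(u)$ and $v=\Phi F$. The symbol $\partial$ stands for either $D$ or $L\partial_y$.

\begin{lemma}\label{basic}
We have $\|u_{>2L}\|_{Y_\R}^k\lesssim\delta^2$, and $F=F'+F''$ with $F',F''$ supported in $I$ and
\begin{equation}\label{5.7}
\|F'\|_{L^\infty L^2}\lesssim\delta LA,\qquad\|F''\|_{L^1L^2}\lesssim\delta A/L.
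\end{equation}
If $c_*L\le N\le2L$ and $U=u_{\le N}$, then for all $t\in\R$,
\begin{gather}
\|\nabla U\|_2+\mu\|U\|_2\lesssim A,\qquad\|U\|_\infty\lesssim A\log L,\label{5.8}\\
\|\partial U\|_2+L^{-1}\|\nabla\partial U\|_2\lesssim LA,\qquad\|u_{>N}\|_2\lesssim A/L.\label{5.9}
\end{gather}
Moreover, $\int_\Omega e(U)\lesssim A^2$ for $t\in I$, and
\begin{equation}\label{5.10}
\|Q_{C_0N}(1_If(U))\|_{L^1L^2}\lesssim\delta A/L .
\end{equation}
\end{lemma}
\begin{proof}
By (\ref{3.1}) and (\ref{5.6}), $\|u_M\|_{Y_\R}^k\lesssim M^{k\beta-1}$ for $M>2L$. Summation gives the first claim. For $N\le L$ we have $U=P_Nu_{\le2L}$, so (\ref{5.8}) follows from (\ref{5.6}) and (\ref{3.3}). In particular $\|U\|_\infty^k\lesssim\delta^2L$. Now $|F|\lesssim1_I(|u_{\le2L}|^{2k+1}+|u_{>2L}|^{2k+1})$. The first term is bounded in $L^2$ by $\|u_{\le2L}\|_\infty^k\|u_{\le2L}\|_p^{p/2}$, and the second is estimated by (\ref{3.1}). This gives (\ref{5.7}), and hence $\|F_{\le N}\|_{L^\infty L^2}\lesssim\delta LA$.

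The function $V=v_{\le N}$ vanishes at $y=0$ and satisfies $\|\nabla V\|_2\lesssim A$. Pairing its equation with $V_t$ gives
$$
\|V_t\|_2^2\le\|\nabla V\|_2\|\nabla V_t\|_2+\|F_{\le N}\|_2\|V_t\|_2 .
$$
Since $\|\nabla V_t\|_{L^\infty L^2}\lesssim L^2A$ and $\|\partial_tw_{\le N}\|_2\lesssim L^{2-s_1}$, we obtain $\|U_t\|_2\lesssim LA$. The equation $U_{yy}=F_{\le N}-iU_t-U_{xx}$ and Bernstein's inequality in $(x,t)$ complete the first bound of (\ref{5.9}). For the second, if $N\le L$, write $u_{>N}=u_{>2L}+Q_Nu_{\le2L}$ and use
$$
\|Q_Nz\|_{L^\infty L^2}\lesssim N^{-2}\|z_t\|_{L^\infty L^2}+N^{-1}\|z_x\|_{L^\infty L^2}.
$$
It follows that $\|u_{\le2L}-U\|_p^p\lesssim(A/L)^2(A\log L)^{2k}\le A^2$, so $\int e(U)\lesssim A^2$ on $I$.

Finally, $\|f(U)\|_2\lesssim\delta LA$ on $I$, and $\|\partial_tf(U)\|_2\lesssim\delta L^3A$ on $\R$. Hence $\|f(U(t))\|_2\lesssim\delta LA\langle L^2\dist(t,I)\rangle$, and Lemma \ref{edge} gives (\ref{5.10}).
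\end{proof}

Define $[\,\cdot\,]_d$ and $\M$ with the weight
$$
B=1_I|u_{\le2L}|^k\lesssim\delta^2L .
$$
In the next four lemmas we assume that
\begin{equation}\label{5.11}
c_*L\le N\le L/C_0,\qquad L^{-2}\le d\le T,\qquad\M(N,d)\lesssim\delta^{-1/2}A/L .
\end{equation}
We write
$$
N'=C_0N,\qquad U_0=u_{\le N},\qquad U=u_{\le N'},\qquad R=F_{\le N'}-f(U).
$$
Then Lemma \ref{ident} applies to $U$, with $H=h_{\le N'}$. Let $Z=|u_{>N}|+|u_{>N'}|+|u_{>2L}|$. The last two functions are averages of translates of $u_{>N}$. Thus (\ref{5.11}), (\ref{3.1}) and Lemma \ref{basic} give, for $|J|\le d$,
\begin{equation}\label{5.12}
\begin{gathered}
\|BZ\|_{L^2_JL^2}\lesssim\delta^{1/2}A/L,\qquad\|Z\|_{L^\infty_JL^2\cap L^q_JL^r}\lesssim\delta^{-1/2}A/L,\\
\|Z^{2k+1}\|_{L^1_JL^2}\lesssim\delta A/L .
\end{gathered}
\end{equation}
For the last bound we used $\|Z\|_{Y_J}^k\lesssim\delta^{-1/2}A^k/L+\delta^2\lesssim\delta^{3/2}$. For $t\in I$ we have the pointwise bounds
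\begin{gather}
|f(u)-f(U_0)|+|f(U)-f(U_0)|\lesssim B^2Z+Z^{2k+1},\label{5.13}\\
|f(u)-f(U)-f'(U_0)u_{>N'}|\lesssim|u_{\le2L}|^{2k-1}Z^2+Z^{2k+1},\label{5.14}
\end{gather}
where $f'$ is the real-linear differential.

\begin{lemma}\label{error}
Let $J\subset I$, $|J|\le d$, and let $\chi$ be bounded with spectrum in $\Sigma_N$. Then
$$
\Big|\iint\chi\,\overline{\partial U}\,R\,\Big|\lesssim\delta A^2\|\chi\|_{L^\infty}.
$$
\end{lemma}
\begin{proof}
Let $|\chi|\le1$, and write $\overline\chi\,\partial U=\Theta_0+\Theta_1$ with $\Theta_0=\overline\chi\,\partial U_0$. Both terms are $O(LA)$ in $L^\infty L^2$.

We have $[\Theta_1]_d\lesssim\delta^{1/2}LA$. For $\partial=L\partial_y$ this is part of (\ref{5.11}). For $\partial=D$ it holds because $D(U-U_0)=DP_{N'}u_{>N}$ and the kernel of $DP_{N'}$ has $L^1$ norm $O(L^2)$. On $I$,
$$
R=P_{N'}\big(1_I(f(u)-f(U_0))\big)-\big(f(U)-f(U_0)\big)-Q_{N'}(1_If(U_0)).
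$$
By (\ref{5.13}), (\ref{5.12}) and (\ref{5.10}),
$$
\Big|\iint\overline\Theta_1R\Big|\lesssim\delta^{1/2}LA\cdot\delta^{1/2}A/L+LA\cdot\delta A/L\lesssim\delta A^2 .
$$

For the other term, self-adjointness of $P_{N'}$ gives
$$
\iint\overline\Theta_0R=\iint\overline\Theta_0\big(f(u)-f(U)\big)-\int_\R\int_\Omega\overline{Q_{N'}(1_J\Theta_0)}\,F .
$$
By Lemma \ref{edge}, $Q_{N'}(1_J\Theta_0)$ is $O(A/L)$ in $L^1L^2$. It is also $O(LA)$ in $L^\infty L^2$. So the last integral is $O(\delta A^2)$ by (\ref{5.7}).

In the first integral we use (\ref{5.14}). The linear part is a sum of two integrals of $1_JG$ against $u_{>N'}$ or its conjugate, where $G$ has spectrum in $\Sigma_{N'/2}$ and $\|G\|_{L^\infty L^2}\lesssim\delta L^3A$. Since $P_{N'/2}u_{>N'}=0$, we may replace $1_JG$ by $Q_{N'/2}(1_JG)$. Lemma \ref{edge} and (\ref{5.9}) then give $O(\delta A^2)$. The term $Z^{2k+1}$ contributes $O(\delta A^2)$ by (\ref{5.12}). Lastly, (\ref{3.2}) and (\ref{5.9}) give $\|\partial U_0\|_q\lesssim L^{1+2/r}A$. Therefore
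\begin{align*}
\iint|\partial U_0||u_{\le2L}|^{2k-1}Z^2&\lesssim(A\log L)^{k-1}\|BZ\|_{L^2_JL^2}\|\partial U_0\|_{L^\infty L^q}\|Z\|_{L^2_JL^r}\\
&\lesssim\delta^2L^{2/r}A^2\le\delta A^2 .\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{trace}
If $J\subset I$ and $|J|\le d$, then $\displaystyle\iint_{y=0}|g||DH|\lesssim\delta A^2$.
\end{lemma}
\begin{proof}
In (\ref{5.2}), the first term on the right is $O(A^2/\mu)$ by (\ref{5.8}). The second is $O(A^2/L)$ by Lemma \ref{error}. By (\ref{5.3}) and Bernstein's inequality in $(x,t)$, the boundary integral is at most a constant times
$$
L^{2-2\theta}+(\log L)^p\big(1+L^{1-2s_1}+L^{p(1-s_1)-3}\big),
$$
which is $O(A^2/\mu)$ by (\ref{5.4}). Thus $\|g\|_{L^2(J\times\R)}\lesssim A\mu^{-1/2}$. On the other hand, (\ref{5.3}) and (\ref{5.4}) give $\|DH\|_{L^2}\lesssim L^{2-2\theta}+\mu^2\lesssim\delta A\mu^{1/2}$.
\end{proof}

The next lemma is the central estimate. The energy of $U$ travels at speed $O(N')$, so a much faster wave passes each part of it only once, however long the time interval is.

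\begin{lemma}\label{flux}
There is a dyadic $K\ge2$, depending only on $k$, such that
$$
\|Be^{it\Delta}\phi\|_{L^2_JL^2}\lesssim\delta\|\phi\|_{L^2}\quad\text{if } |J|\le d \text{ and } \operatorname{supp}\widehat\phi\subset\{|\zeta|\ge2KN'\}.
$$
\end{lemma}
\begin{proof}
We may assume that $J\subset I$. By (\ref{5.12}) and (\ref{5.8}),
$$
\big\||u_{\le2L}-U|^k\big\|_{L^4_JL^4}\lesssim\delta^{-1/2}(A/L)(A\log L)^{k-1}\le\delta .
$$
By the $L^4$ Strichartz estimate, it is therefore enough to treat the weight $|U|^k$. Let $(x_1,x_2)$ denote $(x,y)$ or $(y,x)$. Splitting $\phi$ into four pieces, we may assume that $\pm\zeta_1\ge KN'$ on the support of $\widehat\phi$. We treat the plus sign; for the minus sign, integrate from $+\infty$ in the definition of $\chi$ below. By density, let $\phi$ be a Schwartz function with $\|\phi\|_{L^2}=1$. Put
$$
z=e^{it\Delta}\phi,\qquad\rho(x_1,t)=\int_\R|z|^2dx_2,\qquad j(x_1,t)=2\im\int_\R\overline z\,\partial_1z\,dx_2,
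$$
so that $\rho_t+\partial_1j=0$.

\emph{Step 1: the weights.} Let
$$
\varpi(a)=\frac{\sin^2(a-1)}{(a-1)^2}+\frac{\sin^2(a+1)}{(a+1)^2},\qquad
\Psi(x_1,t)=N^3\varpi\Big(\frac{Nx_1}2\Big)\varpi\Big(\frac{N^2t}4\Big).
$$
The function $\varpi$ is even and comparable to $\langle a\rangle^{-2}$, and $|\varpi'|\lesssim\varpi$. Define
$$
\omega=\Psi*\rho,\qquad\chi=\int_{-\infty}^{x_1}\omega .
$$
Both have spectrum in $\Sigma_N$. With absolute constants,
$$
0\le\chi\lesssim1,\qquad0\le\omega\lesssim N,\qquad|\partial_1\omega|\lesssim N\omega,\qquad
\omega(x_1,t)\lesssim\langle N^2(t-t')\rangle^2\omega(x_1,t').
$$
If $\varsigma(x_1)$ is real with frequencies at most $N/2$, then
$$
\int\varsigma^2j\,dx_1=2\im\int_{\R^2}\overline{\varsigma z}\,\partial_1(\varsigma z)\ge KN'\int\varsigma^2\rho\,dx_1 .
$$
Each translate of $\varpi(Nx_1/2)$ is a sum of two such squares. Consequently
$$
\chi_t=-\Psi*j\le-KN'\omega .
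$$

\emph{Step 2: the energy met by the wave.} Put $X=\iint\omega e(U)$ and $X'=\iint\omega|DU|^2$. In this step $C_k$ denotes constants that depend only on $k$, while $C$ is a constant of the usual kind. By (\ref{5.1}) and Lemmas \ref{basic}, \ref{error} and \ref{trace},
\begin{equation}\label{5.15}
KN'X\le2(XX')^{1/2}+CA^2 .
\end{equation}
The function $\nabla U_t$ is the convolution in time of $\nabla U$ with a kernel bounded by $C_kN'^4\langle N'^2t\rangle^{-10}$. For the times in $J$, use the slow variation of $\omega$. For the times outside $J$, use $\omega\lesssim L$ and (\ref{5.8}). Since $\mu\le N'$ for large $L$, this gives
$$
\iint\omega|\nabla DU|^2\le C_kN'^4X+CL^3A^2 .
$$
Now multiply $DU=i\Delta U-i(f(U)+\mu^2U+R)$ by $\omega\overline{DU}$ and integrate by parts. For large $L$, $|f(U)|+\mu^2|U|\le C_kN'e(U)^{1/2}$. The boundary term and the term with $R$ are $O(LA^2)$ by Lemmas \ref{trace} and \ref{error}. Hence
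$$
X'\le\big(C_kN'^4X+CL^3A^2\big)^{1/2}X^{1/2}+C_kN'(XX')^{1/2}+CLA^2,
$$
and so $X'\le C_kN'^2X+CLA^2$. Choose $K\ge4\sqrt{C_k}$. Then (\ref{5.15}) yields
\begin{equation}\label{5.16}
X\lesssim A^2/L .
\end{equation}

\emph{Step 3: conclusion.} Let $G(x_1,t)=\sup_{x_2}|U|$ and $E(x_1,t)=\int e(U)\,dx_2$, taken over the slices of $\Omega$ and set to zero when the slice is empty. The fundamental theorem of calculus gives
$$
G^{k+2}\lesssim\int|U|^{k+1}|\partial_2U|\,dx_2\lesssim E,\qquad G^2\lesssim E/\mu .
$$
We use the first bound and (\ref{5.8}) when $k\ge2$, and the second when $k=1$. By (\ref{5.4}), in both cases
\begin{equation}\label{5.17}
G^{2k}\lesssim\delta^2LA^{-2}E .
\end{equation}
We claim that, for $t\in J$,
\begin{equation}\label{5.18}
G^{2k}\lesssim\delta^2LA^{-2}\,\Psi*(1_JE)+\delta^2L^2\langle L^2\dist(t,\partial J)\rangle^{-2}.
\end{equation}
If $x_1=x$, apply Jensen's inequality to $U=P_{2N'}U$, using (\ref{5.17}) at times in $J$ and (\ref{5.8}) at other times. If $x_1=y$, this provides only the average in $t$, and we first average in $y$. Bernstein's inequality in $x$ gives $\sup_x|U_y|\lesssim(LE)^{1/2}$. So, for $0<y<y'<y+1/L$,
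$$
G(y,t)\le G(y',t)+C\Big(\int_y^{y+1/L}E\Big)^{1/2}.
$$
For $t\in J$ we have $\int E\lesssim A^2$, and $A^{2k}\le\delta^2L^2$. Hence (\ref{5.17}) holds with $E$ replaced by $L\int_y^{y+1/L}E$, and (\ref{5.18}) follows as before.

Integrating (\ref{5.18}) against $\rho$ and using (\ref{5.16}), we obtain
$$
\iint|U|^{2k}|z|^2\le\int_J\int G^{2k}\rho\,dx_1dt\lesssim\delta^2LA^{-2}X+\delta^2\lesssim\delta^2 .\qedhere
$$
\end{proof}

\begin{lemma}\label{step}
If $M=C_1N\le L$, then $\M(M,d)\lesssim A/L$. If in addition $d=T$, then $\|u_{>M}\|_S\lesssim\delta A/L$.
\end{lemma}
\begin{proof}
Lemma \ref{flux} gives (\ref{3.4}). Since $Q_MP_{N'}=0$, we have $Q_MF=Q_MG$ with
$$
G=1_I\big(f(u)-f(U_0)\big)+Q_{N'}(1_If(U_0)).
$$
By (\ref{5.13}), $G=BG_1+G_2$ with $|G_1|\lesssim BZ$ and $|G_2|\lesssim1_IZ^{2k+1}+|Q_{N'}(1_If(U_0))|$. Then (\ref{5.12}), (\ref{5.10}) and $L^{4/r}\le\delta^{-1/2}$ show that $\Gamma\lesssim\delta A/L$. When $d=T$, they also give $\|G_2\|_{L^1L^2}\lesssim\delta A/L$. Now apply Proposition \ref{weighted}, together with (\ref{5.9}) and $L^{-s_1}\le\delta A/L$.
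\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
First, $\M(N,L^{-2})\lesssim A/L$ whenever $c_*L\le N\le L/C_0$. For the weighted terms this follows from $B\lesssim\delta L$ and Lemma \ref{basic}. For the remaining term, write $u_{>N}=u_{>2L}+(u_{\le2L}-u_{\le N})$. The first summand is controlled by (\ref{5.6}). By (\ref{3.2}), the second is $O(L^{2/q}A/L)$ in $L^\infty L^r$.

If $\M(N,d)\lesssim A/L$, then (\ref{5.11}) holds with $d$ replaced by $d'=\min(\delta^{-1/2}d,T)$, by subdivision of intervals. Lemma \ref{step} then gives $\M(C_1N,d')\lesssim A/L$. For large $L$ we have $\delta^{-n/2}L^{-2}\ge L\ge T$. Starting from $C_1^{-n}N$ and taking $n$ steps, we conclude that
$$
\M(N,T)\lesssim A/L\qquad\text{for } N=L/C_1\ \text{ and }\ N=L/C_0 .
$$
With the first value, Lemma \ref{step} gives $\|u_{>L}\|_S\lesssim\delta A/L$. With the second value we have $U=u_{\le L}$. Then (\ref{5.1}) with $\chi=1$ and Lemmas \ref{error} and \ref{trace} give
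\begin{equation}\label{5.19}
\int_\Omega e(U(t))\le\int_\Omega e(U(0))+C\delta A^2,\qquad t\in I .
\end{equation}

It remains to treat $t=0$ and the times outside $I$. Write $U=w_{\le L}+V$ with $V=v_{\le L}$. By (\ref{5.5}), $\int e(w_{\le L})\lesssim\delta A^2$ at all times. The function $V$ tends to zero in $H^1$ as $t\to-\infty$, and
\begin{equation}\label{5.20}
\frac d{dt}\|\nabla V\|_2^2=-2\re\int_\Omega\overline V_t\,F_{\le L},\qquad\Big|\frac d{dt}\|V\|_2\Big|\le\|F_{\le L}\|_2 .
\end{equation}
Since $F$ is supported in $I$, (\ref{5.7}) gives $\|F_{\le L}\|_{L^1_{\R\setminus I}L^2}\lesssim\delta A/L$. Also $\|V_t\|_2\lesssim LA$. So on each component of $\R\setminus I$, $\|\nabla V\|_2^2$ varies by $O(\delta A^2)$ and $\|V\|_2$ by $O(\delta A/L)$. In particular, (\ref{3.2}) gives $\|V(0)\|_p^p\lesssim(\delta A/L)^2A^{2k}\le\delta A^2$, and hence $\int e(U(0))\lesssim\delta A^2$.

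Combining this with (\ref{5.19}), we obtain all three bounds of (\ref{5.6}) at frequency $L$ with an additional factor $C\delta^{1/2}$. This factor is at most one for $L\ge L_0$, where $L_0$ does not depend on $b$. The induction is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{apriori}, $\|u_N\|_S+N^{-1}\|\nabla u_N\|_{L^\infty L^2}\lesssim N^{\beta-1}$ for $N>L_0$. By (\ref{5.7}) at $L=L_0$, $F$ is bounded in $L^1L^2$, so $u$ is bounded in $S$. Together with (\ref{5.6}) at $L_0$, this controls the frequencies $N\le L_0$. Hence (\ref{4.1}) holds for any $\sigma$ with $s_c<\sigma<1-\beta$, with a constant that depends on the data only through their size. Proposition \ref{local} finishes the proof.
\end{proof}

For Theorem \ref{cubic} we subtract the linear solution, as is done for the mass in \cite{FLL}, and optimize in a Lebesgue exponent in the manner of Yudovich \cite{Yu}.

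\begin{proof}[Proof of Theorem \ref{cubic}]
Let $k=1$, $b<\min(T,T^*)$, $I=[0,b]$, $u=u^{(b)}$, $F=1_If(u)$ and $v=\Phi F$. For $z\in\X^1$ and $G\in\NN^1$, put
$$
\Lambda(z,G)=\lim_{N\to\infty}\re\int_\R\int_\Omega\partial_tz_{\le N}\,\overline{G_{\le N}} .
$$
Only pieces of comparable frequency interact, so the limit exists and $|\Lambda(z,G)|\lesssim\|z\|_{\X^1}\|G\|_{\NN^1}$. Integrate the first identity of (\ref{5.20}) over $(-\infty,b+1)$ and let $L\to\infty$. Since $v$ is free for $t\ge b$, this gives $\|\nabla v(b)\|_2^2=-2\Lambda(v,F)$. For $z=u_{\le M}$ we have $\Lambda(z,1_If(z))=\frac14\big[\|z\|_4^4\big]_{\partial I}$, and by Lemma \ref{multi} this identity passes to the limit $z=u$. Thus $\mathcal E=1+\|\nabla v\|_2^2+\frac12\|u\|_4^4$ satisfies
$$
\mathcal E(b)=\mathcal E(0)+2\Lambda(w,F).
$$

In $\Lambda(w_{\le M},F)$, use $w_t=i\Delta w$, integrate by parts, and let $M\to\infty$. The boundary term is at most $\|w_y|_{y=0}\|_{L^2(\R^2)}\|h\|_{L^6(I\times\R)}^3$. The first factor is bounded in terms of the data, by Plancherel's theorem for $W_bh$ and by the local smoothing estimate for $e^{it\Delta}\psi$. The second is bounded because $h(t)$ is the trace of $w(t)\in H^1$.

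Now let $(q,r)$ be any admissible pair with $r\ge6$. With constants independent of $r$,
$$
\|\nabla f(u)\|_{r'}\lesssim\|u\|_{2q}^2\|\nabla u\|_2\lesssim\|u\|_4^{4/q}\|\nabla u\|_2^{3-4/q}\lesssim\mathcal E^{1+1/r}.
$$
Therefore, with $C\ge1$ independent of $r$ and $b$,
$$
\mathcal E(b)\le C+C\int_0^b\|\nabla w(t)\|_r\,\mathcal E(t)^{1+1/r}dt .
$$
The derivatives of $w$ are linear solutions with data in $L^2\times\HH^0$. By (\ref{2.1}), $\int_0^T\|\nabla w\|_r\,dt\le C'\sqrt r$. Comparison with the associated differential equation gives
$$
\mathcal E(b)^{-1/r}\ge C^{-1/r}-CC'r^{-1/2}\ge\tfrac12
$$
for a sufficiently large fixed $r$. So $\mathcal E\le2^r$ on $[0,\min(T,T^*))$.

It follows that $F$ is bounded in $L^\infty L^2$, $v$ in $L^\infty H^1_0$, and $v_t$ in $L^\infty H^{-1}$. Together with $w\in\X^1\cap L^\infty H^1$, this shows that translation by $a=(a_0,a_1)$ in $(t,x)$ changes $u$ by $O(|a_0|^{1/2}+|a_1|)$ in $L^\infty L^2$. By (\ref{3.2}) with exponent $6$, it changes $F$ by $O((|a_0|^{1/2}+|a_1|)^{1/3})$ in $L^1L^2$. Hence $\|F_N\|_{L^1L^2}\lesssim N^{-1/3}$, uniformly in $b$. By Proposition \ref{lin}, (\ref{4.1}) holds with $\sigma=1/4>s_c=0$, and Proposition \ref{local} completes the proof.
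\end{proof}

\end{document}
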